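\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand\bR{\mathbb{R}}
\newcommand\bS{\mathbb{S}}
\newcommand\bF{\mathbb{F}}
\newcommand\cP{\mathcal{P}}
\newcommand\cE{\mathcal{E}}
\newcommand\subS{\underline{S}}
\newcommand\supS{\overline{S}}
\newcommand\loc{\mathrm{loc}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\esslimsup}{ess\,lim\,sup}

\begin{document}

\title[Coefficients measurable in two variables]
{$C^{1+\alpha}$ regularity for parabolic Isaacs equations
with coefficients measurable in two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an interior $C^{1+\alpha}$ estimate for all $L_p$-viscosity
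solutions of uniformly parabolic fully nonlinear equations whose
principal part is merely measurable in any two of the variables
$t,x_1,\dots,x_d$ and has small mean oscillation in the remaining ones.
Neither convexity nor homogeneity is assumed. Earlier results allowed
one such variable, namely $t$, and with three the estimate is false.
We also prove a comparison principle for operators that depend
measurably on two variables only.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bS$ be the space of symmetric $d\times d$ matrices with the norm
$|M|=(\tr M^2)^{1/2}$, and write $z=(t,x)$ for points of
$\bR\times\bR^d$. We study the equation
\begin{equation}\label{eq}
\partial_t v+H(v,Dv,D^2v,z)=0,
\end{equation}
where $Dv$ and $D^2v$ are the gradient and the Hessian in $x$, and
$H(s,\xi,M,z)$ is uniformly elliptic in $M\in\bS$ but need not be convex
or concave. Our aim is to determine on how many of the independent
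variables the principal part of $H$ may depend in an arbitrary
measurable way while $Dv$ remains H\"older continuous. The answer is two.

For nonconvex elliptic equations, $C^{1+\alpha}$ estimates go back to
Caffarelli \cite{Ca89} and Trudinger \cite{Tr88}. The parabolic theory
was developed by Wang \cite{Wa92} and by Crandall, Kocan, and
\'Swi{\c e}ch \cite{CKS00}; see also \cite{ST17}. In these papers the
principal part is locally close to an operator with constant
coefficients. Krylov \cite{Kr14} allowed it to be measurable in $t$ and
VMO in $x$. Assuming that it is positively homogeneous, he constructed
one solution of class $C^{1+\alpha}_{\loc}$ to the boundary value
problem. In \cite{Kr18} he constructed such a solution without
homogeneity, for principal parts that are measurable in $t$ and have
uniformly small oscillation in $x$. In all these results the model
operator is independent of $x$.

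Measurable dependence on space variables has been studied mostly for
linear equations. If there are only two independent variables in all,
the gradient is H\"older continuous for arbitrary measurable
coefficients, by the theorems of Nirenberg \cite{Ni53} and Kruzhkov
\cite{Kz67}. In higher dimensions there is a Sobolev space theory for
partially VMO coefficients \cite{KK07,Kr09}. Dong and Krylov \cite{DK10}
treated coefficients that are measurable in $(t,x_1)$ or, in the elliptic
case, in $(x_1,x_2)$, and VMO in the other variables. Their estimates of
second derivatives are in $L_p$ with $p$ close to $2$, and so do not
bound the gradient. With three variables, the examples of Safonov
\cite{Sa88} and Silvestre \cite{Si20} exclude any gradient estimate.

We improve the main theorem of \cite{Kr14} in three respects. The
principal part may be merely measurable in $(t,x_1)$ or in $(x_1,x_2)$,
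and both this choice and the spatial directions may change from one
cylinder to another. It need not be homogeneous. Finally, the estimate
holds for every solution, which matters because uniqueness is not known
in this generality. The first improvement is the main one, and as far as
we know it is new even for linear equations.

The difficulty is that a model operator with measurable coefficients
cannot be handled by doubling all the variables, and there is no
estimate of $D^2v$ with which to absorb the error made in passing to the
model. We show instead that, among the points where a regularized
subsolution touches a regularized supersolution, there is one at which
both Hessians are bounded independently of the coefficients. For this we
insert a solution of a linear equation between the two functions on each
two-dimensional slice, and apply the planar $L_q$ estimate with $q>2$.
The Jacobian in the Alexandrov maximum principle has only two unbounded
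factors, so it becomes uniformly integrable.

Several ingredients are borrowed. Sup-convolutions and contact sets are
used as in Jensen \cite{Je88} and Tso \cite{Ts85}. Planar estimates were
applied slice by slice to linear equations in \cite{DK10}. Our insertion
lemma is an analogue of Ilmanen's lemma \cite{Il93} and is proved by the
classical penalization of obstacle problems; a related penalization for
Pucci inequalities appears in Jesus \cite{Je26}. Keeping an equation only
for Hessians of bounded size is in the spirit of Krylov's cut-off
equations \cite{Kr13}. The final compactness and iteration argument is
that of \cite{Ca89}.

The results are stated in Section \ref{s2}. Section \ref{s3} collects
known estimates and proves the insertion lemma. Section \ref{s4} contains
the central step, a comparison theorem for approximate solutions. We use
it in Section \ref{s5} to approximate solutions by affine functions, and
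complete the proofs in Section \ref{s6}.

\section{Main results}\label{s2}

Fix $\delta\in(0,1]$. Let $\bS_\delta$ consist of the symmetric matrices
with eigenvalues in $[\delta,\delta^{-1}]$, and set
$$
\cP^+(M)=\max_{a\in\bS_\delta}\tr(aM),\qquad
\cP^-(M)=\min_{a\in\bS_\delta}\tr(aM).
$$
We use this notation for matrices of any size. A function $F$ of $M$, and
possibly of other arguments, is \emph{$\delta$-elliptic} if
$$
\cP^-(M-M')\le F(M)-F(M')\le\cP^+(M-M')
$$
for all $M,M'$ and all values of the other arguments.

Put $B_r=\{|x|<r\}$, $C_r=(0,r^2)\times B_r$, and $C_r(z)=z+C_r$.
Throughout, $\Omega\subset\bR^d$ is a bounded $C^{1,1}$ domain,
$T\in(0,\infty)$, and
$$
\Omega_T=(0,T)\times\Omega,\qquad
\partial'\Omega_T=(\{T\}\times\bar\Omega)\cup([0,T]\times\partial\Omega).
$$
For $\gamma\in(0,1)$ we denote by $[v]_{C^\gamma}$ the H\"older seminorm
with respect to the distance $|t-t'|^{1/2}+|x-x'|$. For $\kappa\in(1,2)$
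we set, as in \cite{Kr14},
$$
[v]_{C^\kappa}=\sup\frac{|v(t,x)-v(t',x)|}{|t-t'|^{\kappa/2}}
+\sup\frac{|Dv(t,x)-Dv(t,x')|}{|x-x'|^{\kappa-1}}.
$$

Let $Q\subset\bR^{d+1}$ be open and $p\in[d+1,\infty)$. A function
$v\in C(Q)$ is an \emph{$L_p$-viscosity subsolution} of \eqref{eq} if
\begin{equation}\label{visc}
\esslimsup_{z\to z_0}
\big[\partial_t\phi+H(v,D\phi,D^2\phi,z)\big]\ge0
\end{equation}
whenever $\phi\in W^{1,2}_{p}$ near $z_0\in Q$ and $v-\phi$ has a local
maximum at $z_0$. Supersolutions and solutions are defined accordingly.
In \cite{CKS00,Kr18} one-sided neighborhoods $C_r(z_0)$ are used, which
is a formally stronger requirement. The solution constructed below meets
that requirement as well.

Here are the model operators. Let $\bar F(M,z)$ be a measurable
$\delta$-elliptic function on $\bS\times\bR^{d+1}$ with $\bar F(0,z)=0$.
We say that $\bar F$ is of \emph{type $1$} if it depends on $z$ only
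through $(t,x_1)$, and of \emph{type $2$} if $d\ge2$ and it depends on
$z$ only through $(x_1,x_2)$. Let $\bF$ be the set of functions that are
of one of these types in some orthonormal coordinates in $\bR^d$.

Fix $K_0\ge0$, $R_0\in(0,1]$, and a measurable function $\bar H\ge0$ on
$Q$. Set
$$
\bar H_\kappa=\sup\Big\{r^{2-\kappa}
\Big(\frac1{|C_r|}\int_{C_r(z)}\bar H^{d+1}\Big)^{1/(d+1)}:
r\le R_0,\ C_r(z)\subset Q\Big\}.
$$
The next two assumptions contain a parameter $\theta>0$.

\begin{assumption}\label{a1}
The function $H$ is measurable and $\delta$-elliptic. There is a
measurable $\delta$-elliptic function $F(M,z)$ with $F(0,z)=0$ such that
for all $s\in\bR$, $\xi\in\bR^d$, $M\in\bS$, and $z\in Q$
$$
|H(s,\xi,M,z)-F(M,z)|\le\theta|M|+K_0(|s|+|\xi|)+\bar H(z).
$$
\end{assumption}

\begin{assumption}\label{a2}
For every cylinder $C=C_r(z_0)\subset Q$ with $r\le R_0$ there is
$\bar F\in\bF$, which may depend on $C$, such that
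$$
\frac1{|C|}\int_C|F(M,z)-\bar F(M,z)|\,dz\le\theta|M|
\quad\text{for all }M\in\bS.
$$
\end{assumption}

\begin{theorem}\label{main}
There is $\kappa_0=\kappa_0(d,\delta)\in(1,2)$ and, for each
$\kappa\in(1,\kappa_0)$, there is $\theta=\theta(d,\delta,\kappa)>0$ such
that the following holds whenever Assumptions \ref{a1} and \ref{a2} are
satisfied and $\bar H_\kappa<\infty$.

{\rm(i)} Let $p\in[d+1,\infty)$ and $\bar H\in L_{p,\loc}(Q)$, which is
automatic if $p=d+1$. Then every $L_p$-viscosity solution $v$ of
\eqref{eq} in $Q$ belongs to $C^\kappa_{\loc}(Q)$. Moreover, if
$0<r<R\le R_0$ and $C_R(z_0)\subset Q$, then
\begin{equation}\label{est}
[v]_{C^\kappa(C_r(z_0))}\le N(R-r)^{-\kappa}\sup_{C_R(z_0)}|v|
+N\bar H_\kappa,
\end{equation}
where $N=N(d,\delta,K_0,\kappa)$.

{\rm(ii)} Let $Q=\Omega_T$ and $\bar H\in L_{d+1}(\Omega_T)$. Suppose
that $H$ is continuous in $(s,\xi,M)$ for each $z$, and is uniformly
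continuous in $\xi$, uniformly with respect to $M$, $z$, and bounded $s$.
Then for every $g\in C(\bar\Omega_T)$ there is $v\in C(\bar\Omega_T)$,
equal to $g$ on $\partial'\Omega_T$, which is an $L_p$-viscosity solution
of \eqref{eq} for all $p\ge d+1$ and satisfies \eqref{est}.
\end{theorem}

For the model operators the method also gives uniqueness. This may be
contrasted with Nadirashvili's example \cite{Na97} of nonuniqueness for
measurable coefficients in three space variables.

\begin{theorem}\label{uniq}
Let $\bar F\in\bF$, $p\in[d+1,\infty)$, and $f\in L_p(\Omega_T)$. Let
$u,v\in C(\bar\Omega_T)$ be an $L_p$-viscosity subsolution and
supersolution, respectively, of
$$
\partial_tu+\bar F(D^2u,z)+f(z)=0\quad\text{in }\Omega_T.
$$
If $u\le v$ on $\partial'\Omega_T$, then $u\le v$ in $\Omega_T$.
\end{theorem}

\begin{remark}
The setting of \cite[Theorem 2.1]{Kr14} is the special case in which $F$
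is positively homogeneous and $\bar F(M,t)$ is its average over a ball in
$x$. For the range of $\kappa$ in that case see Remark \ref{rtime}.

In \cite{Kr18} the principal part $F(s,M,t,x)$ may also depend on $s$, and
it changes by at most $K_1+\theta|M|$ under small changes of $(s,x)$.
Assertion (i) applies there too. In a small cylinder $C_R(t_0,x_0)$,
substitute $s=v(z)$ in $H$, take $F(v(t_0,x_0),M,t,x_0)$ as the principal
part, and add $K_1+K_0|v|$ to $\bar H$.
\end{remark}

\begin{remark}
The number two cannot be increased. Up to relabeling, a triple of
variables is $(t,x_1,x_2)$ or $(x_1,x_2,x_3)$. By
\cite[Theorem 1.1]{Si20}, with time reversed, for $\alpha\in(0,1)$ the
bounded function
$$
v=(x_1^2+x_2^2-t)(x_1^2+x_2^2+t)^{\alpha/2-1}
$$
is a classical solution in $C_1$ of a uniformly parabolic equation
$\partial_tv+a_{ij}(t,x_1,x_2)D_{ij}v=0$. Since $v(t,0)=-t^{\alpha/2}$, it
violates \eqref{est} for every $\kappa>1$. For the second triple, Safonov
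\cite{Sa88} constructed solutions of equations $a_{ij}(x)D_{ij}v=0$ in the
unit ball of $\bR^3$, with smooth coefficients and a fixed $\delta$, that
converge uniformly to a function which is not Lipschitz continuous at the
origin.
\end{remark}

\begin{remark}
Consider the Isaacs equation
$$
\partial_tv+\sup_{\alpha}\inf_{\beta}
\big[a^{\alpha\beta}_{ij}(z)D_{ij}v+G^{\alpha\beta}(v,Dv,z)\big]=0
$$
with countable index sets and measurable data such that
$a^{\alpha\beta}\in\bS_\delta$ and
$|G^{\alpha\beta}|\le K_0(|s|+|\xi|)+\bar H$. Assumptions \ref{a1} and
\ref{a2} hold if, on each small cylinder, the mean value of
$\sup_{\alpha,\beta}|a^{\alpha\beta}-\bar a^{\alpha\beta}|$ is at most
$\theta$ for some $\bS_\delta$-valued family
$\bar a^{\alpha\beta}(t,x_1)$ or $\bar a^{\alpha\beta}(x_1,x_2)$. For
example, the $a^{\alpha\beta}$ may be arbitrary in $(t,x_1)$ and have a
common modulus of continuity in $(x_2,\dots,x_d)$.
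\end{remark}

\section{Auxiliary results on extremal inequalities}\label{s3}

We shall work in several space dimensions $k\le d$. A function of
$(t,x)\in\bR^{1+k}$ is called \emph{planar} if $k=1$, or if $k=2$ and the
function is independent of $t$. Consider the inequality
\begin{equation}\label{lin}
|\partial_tW+a_{ij}D_{ij}W|\le b|DW|+c\quad\text{(a.e.)},
\end{equation}
where $a$ is a measurable $\bS_\delta$-valued function and $b\ge0$ is a
constant. The following facts are known.

\smallskip
(A) If $w\in W^{1,2}_{d+1,\loc}(\Omega_T)\cap C(\bar\Omega_T)$ and
\begin{equation}\label{ext}
\partial_tw+\cP^+(D^2w)+b|Dw|\ge-f\quad\text{(a.e.)},
\end{equation}
then $w\le\max_{\partial'\Omega_T}w+N\|f\|_{L_{d+1}(\Omega_T)}$ with
$N=N(d,\delta,b,\Omega_T)$. This is the parabolic Alexandrov estimate
\cite{Kr87,Ts85}. If $p\in[d+1,\infty)$ and $0\le f\in L_p(\Omega_T)$,
there is $w\in W^{1,2}_{p,\loc}(\Omega_T)\cap C(\bar\Omega_T)$ that
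vanishes on $\partial'\Omega_T$ and gives equality in \eqref{ext}
\cite[Theorem 2.8]{CKS00}. It satisfies
$0\le w\le N\|f\|_{L_{d+1}(\Omega_T)}$.

\smallskip
(B) (Krylov--Safonov; see \cite[Chapter 4]{Kr87}.) Let $r<R$. A uniformly
bounded family of functions $W\in W^{1,2}_{d+1}(C_R)$ satisfying
\eqref{lin}, with the same $b$ and the same $c\in L_{d+1}(C_R)$, is
uniformly equicontinuous in $C_r$. There is
$\gamma=\gamma(d,\delta)\in(0,1)$ such that, if $b=c=0$, then
\begin{equation}\label{KS}
[W]_{C^\gamma(C_r)}\le N(d,\delta,r,R)\sup_{C_R}|W|.
\end{equation}

\smallskip
(C) There are $q=q(\delta)>2$ and $\gamma'=\gamma'(\delta)\in(0,1)$ with
the following property. Let $W$ be planar, belong to
$W^{1,2}_{p,\loc}(\Pi)$ for all $p<\infty$, and satisfy \eqref{lin} with a
constant $c$ in a cylinder $\Pi$. Then for $\Pi'\Subset\Pi$
\begin{equation}\label{Lq}
\|W\|_{W^{1,2}_q(\Pi')}\le N(\delta,b,\Pi',\Pi)\big(\sup_\Pi|W|+c\big).
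\end{equation}
If $b=c=0$ and $\Pi=C_1$, then also
\begin{equation}\label{NK}
[W]_{C^{1+\gamma'}(C_{1/2})}\le N(\delta)\sup_{C_1}|W|.
\end{equation}
Estimate \eqref{Lq} is the interior form, obtained by cutting off and
interpolation, of an estimate from \cite{Kr70}; see
\cite[Lemma 3.1 and Remark 2.3]{DK10}. (For $k=2$ first divide $a$ by its
trace.) Estimate \eqref{NK} is due to Kruzhkov \cite{Kz67} for $k=1$,
where $DW$ solves an equation in divergence form, and to Nirenberg
\cite{Ni53} for $k=2$.

\smallskip
For constants $b,c\ge0$ let $\subS(b,c)$ be the class of continuous
functions $u$ on a given open set such that
$$
\partial_t\phi+\cP^+(D^2\phi)+b|D\phi|\ge-c
$$
at every local maximum point of $u-\phi$ with $\phi\in C^2$. Put
$\supS(b,c)=-\subS(b,c)$ and $S=\subS(0,0)\cap\supS(0,0)$. In such
definitions one may equally use test functions that merely have a
second-order Taylor expansion at the point in question \cite{CIL92}.

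Let $u$ be continuous on a compact set and let $\psi$ be a positive
definite quadratic form in $z$. The sup-convolution
$$
u^\psi(z)=\max_\zeta\,[u(\zeta)-\psi(\zeta-z)]
$$
is locally Lipschitz, and $u^\psi+\psi$ is convex. Hence $u^\psi$ is twice
differentiable a.e. If $z$ belongs to the compact set and $z^*$ is a
maximizer, then $\psi(z^*-z)\le\osc u$. If $z^*$ is an interior point,
then for small $\zeta$ and any $\chi$
\begin{equation}\label{conv}
u(z^*+\zeta)\le u^\psi(z+\zeta-\chi)+\psi(z^*-z+\chi),
\end{equation}
with equality for $\zeta=\chi=0$. Where $u^\psi$ is differentiable, its
gradient in $z$ equals that of $\psi$ at $z^*-z$.

Let $\Pi$ be the product of a bounded open time interval and an open ball
or cube in $\bR^k$. We call $U$ a \emph{lower obstacle} with constants
$b,c$ if $U$ is Lipschitz in $\bar\Pi$, $U+\Lambda|x|^2$ is convex in $x$
for some $\Lambda$, and the pointwise derivatives of $U$ satisfy
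$$
\partial_tU+\cP^+(D^2U)+b|DU|\ge-c\quad\text{a.e. in }\Pi.
$$
We call $V$ an \emph{upper obstacle} if $-V$ is a lower one.

\begin{lemma}\label{insert}
Let $U\le V$ be a lower and an upper obstacle with constants $b,c$. Then
there is $W$, belonging to $W^{1,2}_{p,\loc}(\Pi)$ for all $p<\infty$,
such that $U\le W\le V$ and \eqref{lin} holds for some $a$. If $U$ and $V$
are planar, so is $W$, and for $\Pi'\Subset\Pi$ and $Z=U,V$
\begin{equation}\label{contact}
\int_{\Pi'\cap\{U=V\}}\big(|\partial_tZ|+|DZ|+|D^2Z|\big)^q\,dz
\le N\big(\sup_\Pi|U|+\sup_\Pi|V|+c\big)^q .
\end{equation}
Here $N=N(\delta,b,\Pi',\Pi)$ does not depend on the Lipschitz and
semiconvexity constants of the obstacles.
\end{lemma}

\begin{proof}
For $m\ge1$ solve the penalized problem
$$
\partial_tW_m+\Delta W_m=f_m:=m(W_m-V)^+-m(U-W_m)^+
$$
with $W_m=U$ on $\partial'\Pi$. If the obstacles are independent of $t$,
solve the corresponding elliptic Dirichlet problem instead. The
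nonlinearity is Lipschitz, and the constants $\min U$ and $\max V$ are a
subsolution and a supersolution. So there is a solution that is continuous
in $\bar\Pi$ and classical away from the set carrying the boundary data.

If $W_m-V$ has a positive maximum, then at the maximum point
$\partial_tW_m$ is at most the Lipschitz constant of $V$, and
$\Delta W_m\le2k\Lambda$. Thus $m(W_m-V)^+$ is bounded independently of
$m$. The same holds for $m(U-W_m)^+$. By interior estimates for the heat
equation, a subsequence of $W_m$ converges locally uniformly, and weakly
in every $W^{1,2}_{p,\loc}$, to a function $W$ with $U\le W\le V$.

On a compact subset of the open set $\{W>U\}$ we have $f_m\ge0$ for large
$m$. Hence, a.e. in this set,
$$
\partial_tW+\cP^+(D^2W)\ge\partial_tW+\Delta W\ge0.
$$
Almost everywhere on $\{W=U\}$ the derivatives $\partial_t$, $D$, $D^2$ of
$W$ and $U$ coincide. Indeed, both functions have a.e. a derivative in $t$
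and a second-order expansion in $x$, and these agree at density points of
the corresponding sections of $\{W=U\}$. Arguing in the same way with $V$,
we get a.e. in $\Pi$
$$
\partial_tW+\cP^+(D^2W)\ge-b|DW|-c,\qquad
\partial_tW+\cP^-(D^2W)\le b|DW|+c.
$$
This gives \eqref{lin}, with $a$ a convex combination of the matrices
realizing $\cP^\pm(D^2W)$. Finally, $W=U=V$ on $\{U=V\}$, so
\eqref{contact} follows from \eqref{Lq}.
\end{proof}

\begin{lemma}\label{approx}
Let $r<R$ and $\varepsilon>0$. Let $u,v\in C(\bar C_R)$ satisfy
$u\in\subS(b,0)$, $v\in\supS(b,0)$, and $|u-v|\le\varepsilon$ in $C_R$.
Then there is $W$, belonging to $W^{1,2}_p(C_r)$ for all $p<\infty$, that
satisfies \eqref{lin} with $c=0$ and $|W-u|\le3\varepsilon$ in $C_r$. If
$u$ and $v$ are planar, so is $W$.
\end{lemma}

\begin{proof}
For small $\tau>0$ the functions $u(t+\tau,x)$ and $-v(t+\tau,x)$ belong
to $\subS(b,0)$ in a neighborhood of the closure of a cylinder
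$\Pi\supset\bar C_r$. Let $U$ and $-V$ be their sup-convolutions with
$\psi=K|z|^2$. If $\tau$ is small and $K$ is large, then
$|U-V|\le2\varepsilon$ in $\Pi$, and $|U-u|,|V-v|\le\varepsilon/2$ in
$C_r$. By \eqref{conv} with $\chi=0$, $U$ is a lower obstacle and $V$ is
an upper obstacle with constants $b,0$. Apply Lemma \ref{insert} to
$U-2\varepsilon$ and $V$.
\end{proof}

Taking $u=v$ and letting $\varepsilon\downarrow0$, we recover the known
fact that \eqref{KS} holds for functions of class $S$.

\section{Main comparison theorem for approximate solutions}\label{s4}

Fix a type $k\in\{1,2\}$ and write $x=(x',x'')\in\bR^k\times\bR^{d-k}$. We
split $z$ into the two variables $y$, on which the model operators depend,
and the remaining variables $\eta$:
$$
y=(t,x'),\ \ \eta=x''\quad\text{if }k=1;\qquad
y=x',\ \ \eta=(t,x'')\quad\text{if }k=2.
$$
If $d=k$, all terms involving $x''$ are to be omitted.

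Let $\bar F(M,z)$ and $f(z)$ be continuous and let $L\ge1$. A continuous
function $u$ is a \emph{subsolution of level $L$} for $\bar F+f$ if
$$
\partial_t\phi+\bar F(D^2\phi,z)+f(z)\ge-1/L
$$
at every local maximum point of $u-\phi$, $\phi\in C^2$, at which
$|D\phi|+|D^2\phi|<L$. \emph{Supersolutions of level $L$} are defined by
using minima and the inequality $\le1/L$.

In the next theorem no modulus of continuity common to all $\bar F_n$ is
assumed.

\begin{theorem}\label{key}
Let $Q$ be open, $f\in C(Q)$, $c\ge0$, and $L_n\to\infty$. Let $\bar F_n$
be continuous functions of type $k$. Suppose that $u_n\in\subS(1,c)$ is a
subsolution and $v_n\in\supS(1,c)$ is a supersolution of level $L_n$ for
$\bar F_n+f$ in $Q$. If $u_n\to u$ and $v_n\to v$ locally uniformly in
$Q$, then $u-v\in\subS(0,0)$.
\end{theorem}

\begin{proof}
Suppose not. Then there is $\phi\in C^2$ such that $u-v-\phi$ has a local
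maximum at a point, say the origin, where
$\partial_t\phi+\cP^+(D^2\phi)<0$. Put $\Pi_r=(-r,r)^{d+1}$. After adding
$|z|^4$ and a constant to $\phi$, we find $r,m,\sigma>0$ such that
$\bar\Pi_{3r}\subset Q$,
\begin{equation}\label{phi}
\partial_t\phi+\cP^+(D^2\phi)\le-3\sigma\quad\text{in }\Pi_r,
\end{equation}
and the function $w=u-v-\phi$ satisfies
\begin{equation}\label{bump}
w(0)>3m,\qquad w<0\quad\text{on }\bar\Pi_{2r}\setminus\Pi_r.
\end{equation}

\emph{Step 1. Regularization with two parameters.} For $K'\ge K>0$ set
$$
\psi(z)=K'|y|^2+K|\eta|^2,\qquad U=u_n^\psi,\qquad V=-(-v_n)^\psi,
$$
the maxima being taken over $\bar\Pi_{3r}$. Denote the corresponding
maximizers by $z^*=(y^*,\eta^*)$ and $z_*=(y_*,\eta_*)$. The functions
$u_n,v_n$ are uniformly bounded and equicontinuous on $\bar\Pi_{3r}$. We
can therefore fix $K$ and $n_0$ such that, for all $n\ge n_0$, $K'\ge K$,
and $z\in\bar\Pi_{2r}$,
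$$
z^*,z_*\in\Pi_{3r},\qquad |f(z^*)-f(z_*)|\le\sigma,
$$
and \eqref{bump} holds for
$$
w:=U-V-\phi,
$$
which is the meaning of $w$ from now on. In the rest of the proof the
constants $N$ may depend on $K$, but \emph{not on $n$ or $K'$}. Almost
everywhere in $\Pi_{2r}$ we have
\begin{equation}\label{easy}
\begin{gathered}
|U|+|V|+|D_\eta U|+|D_\eta V|\le N,\qquad |y^*-y_*|^2\le N/K',\\
D^2_{x''}U\ge-2KI,\qquad D^2_{x''}V\le2KI.
\end{gathered}
\end{equation}
Note that for $k=2$ this includes a bound for $\partial_tU$ and
$\partial_tV$.

\emph{Step 2. Inequalities on slices.} Let $U$ be twice differentiable at
$z\in\Pi_{2r}$. Let $J=D_{x''x'}U(z)$ be the $(d-k)\times k$ block of mixed
derivatives. For any matrix $X$ of the same size put
$$
M_X=D^2_{x'}U+J^{\top}X+X^{\top}J+X^{\top}(D^2_{x''}U+4KI)X.
$$
We claim that at $z$
\begin{equation}\label{slice}
\partial_tU+\cP^+(M_X)+|D_{x'}U|\ge-N,
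\end{equation}
where $N$ is independent of $X$.

Use \eqref{conv} with $\zeta=(\tau,h',h'')$ and $\chi=(0,0,h''-Xh')$. It
shows that $u_n(z^*+\zeta)$ is touched from above at $\zeta=0$ by
$$
U\big(z+(\tau,h',Xh')\big)+D_{x''}U(z)\cdot(h''-Xh')+K|h''-Xh'|^2
+\psi(z^*-z).
$$
At $\zeta=0$ this function has time derivative $\partial_tU(z)$ and spatial
gradient $DU(z)$. Since $|h''-Xh'|^2\le2|h''|^2+2|Xh'|^2$, its spatial
Hessian is at most the block diagonal matrix with blocks $M_X$ and $4KI$.
Now \eqref{slice} follows from $u_n\in\subS(1,c)$ and \eqref{easy}. The
same inequality holds with $-V$ in place of $U$.

Take $X=0$ and use Fubini's theorem. We find that, for almost every $\eta$,
the planar functions $U(\cdot,\eta)$ and $V(\cdot,\eta)$ are a lower and an
upper obstacle with constants $1,N$. For $k=2$ we have used \eqref{easy}
to move $\partial_tU$ and $\partial_tV$ to the right-hand side.

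\emph{Step 3. The contact set.} Choose $\rho\in(0,1]$ with
$2r\sqrt d\,\rho\le m$, and define on $\bar\Pi_{2r}$
$$
\Gamma(t,x)=\min_{|\xi|\le\rho}\ \max\big\{w(\bar t,\bar x)
+\xi\cdot(x-\bar x):(\bar t,\bar x)\in\bar\Pi_{2r},\ \bar t\ge t\big\}.
$$
This function is Lipschitz, concave in $x$, and nonincreasing in $t$. Also
$w\le\Gamma$, $|\Gamma|\le N$, and $|D\Gamma|\le1$. Let
$E=\Pi_r\cap\{w=\Gamma\}$. Then
\begin{equation}\label{signs}
\partial_tw\le0,\qquad D^2w\le0\quad\text{a.e. on }E.
\end{equation}
We claim that
\begin{equation}\label{ABP}
m|B_\rho|\le\int_E|\partial_tw\,\det D^2w|\,dz.
\end{equation}

First let $w$ be any smooth function satisfying \eqref{bump}. For
$(h,\xi)\in(m,2m)\times B_\rho$ the function $\ell(x)=h+\xi\cdot x$ takes
values in $(0,3m)$ on $\bar\Pi_{2r}$. Take the largest $t$ for which
$\max_x(w(t,x)-\ell(x))\ge0$, and a maximum point $x$. By \eqref{bump} we
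have $(t,x)\in\Pi_r$ and $w(t,x)=\ell(x)$. Moreover, $w\le\ell$ at all
times $\bar t\ge t$, so $(t,x)\in E$. Thus the image of $E$ under the map
$(t,x)\mapsto(w-x\cdot Dw,Dw)$ contains $(m,2m)\times B_\rho$. The Jacobian
of this map is $\partial_tw\det D^2w$, and \eqref{ABP} follows.

Our $w$ is Lipschitz and semiconvex. Apply the above to its mollifications
$w_j$, with contact sets $E_j$. For fixed $n$ and $K'$ the integrands are
bounded on $E_j$ uniformly in $j$, because $D^2w_j$ is bounded below and is
nonpositive on $E_j$. The derivatives $\partial_tw_j$ and $D^2w_j$ converge
a.e. to the pointwise derivatives of $w$. By uniform convergence, a point
lying in infinitely many $E_j$ lies in $E$. The reverse Fatou lemma now
gives \eqref{ABP}.

\emph{Step 4. Uniform integrability of the Jacobian.} We have
$$
U\le V+\phi+\Gamma,\qquad U-\phi-\Gamma\le V,
$$
with equality on $E$. By Step 2 and the properties of $\Gamma$, for almost
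every $\eta$ each of these pairs restricts to a planar lower and upper
obstacle with constants $1,N$. Apply \eqref{contact} to both pairs and
integrate in $\eta$. Together with \eqref{easy} this gives
\begin{equation}\label{Theta}
\int_E\Theta^q\,dz\le N,\qquad
\Theta:=1+\sum_{Z=U,V}\big(|\partial_tZ|+|DZ|+|D^2_{x'}Z|\big).
\end{equation}
By \eqref{signs}, $D^2_{x''}U\le D^2_{x''}V+D^2_{x''}\phi$ a.e. on $E$.
Hence \eqref{easy} yields
\begin{equation}\label{xx}
|D^2_{x''}U|+|D^2_{x''}V|\le N\quad\text{a.e. on }E.
\end{equation}
Hadamard's inequality for the nonnegative matrix $-D^2w$ gives, a.e. on
$E$,
$$
|\partial_tw\det D^2w|\le|\partial_tw|\prod_{i=1}^d|D_{ii}w|\le N\Theta^2,
$$
because the $d-1$ factors corresponding to the variables $\eta$ are bounded
by \eqref{easy} and \eqref{xx}. It follows from \eqref{ABP} and
\eqref{Theta} that for every $\lambda>0$
$$
N^{-1}\le\int_E\Theta^2\,dz
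\le\lambda^2\,|E\cap\{\Theta\le\lambda\}|+N\lambda^{2-q}.
$$
Since $q>2$, there is $\lambda$, independent of $n$ and $K'$, for which
$E\cap\{\Theta\le\lambda\}$ has positive measure.

\emph{Step 5. Conclusion.} Choose a point $z$ of this set at which $U$ and
$V$ are twice differentiable and \eqref{easy}, \eqref{signs}, \eqref{xx}
hold. Only the mixed derivatives remain to be bounded. By \eqref{xx},
$D^2_{x''}U+4KI\le N_1I$ at $z$. For $X=-J/N_1$ we get
$$
M_X\le D^2_{x'}U-N_1^{-1}J^{\top}J,\qquad
\cP^+(M_X)\le\cP^+(D^2_{x'}U)-\delta N_1^{-1}\tr(J^{\top}J).
$$
So \eqref{slice} bounds $J$. The same argument applies to $-V$. Therefore,
at $z$,
$$
|DU|+|D^2U|+|DV|+|D^2V|\le N_2,
$$
where $N_2$ is independent of $n$ and $K'$.

Fix $n\ge n_0$ with $L_n>N_2$ and $2/L_n<\sigma$. The function $\bar F_n$
is continuous and independent of $\eta$. In view of \eqref{easy}, we can
then take $K'$ so large that
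$$
|\bar F_n(M,z^*)-\bar F_n(M,z_*)|\le\sigma\quad\text{for }|M|\le N_2.
$$
By \eqref{conv} with $\chi=0$ and the definition of level $L_n$,
\begin{align*}
\partial_tU(z)+\bar F_n(D^2U(z),z^*)+f(z^*)&\ge-1/L_n,\\
\partial_tV(z)+\bar F_n(D^2V(z),z_*)+f(z_*)&\le1/L_n.
\end{align*}
Subtracting and using \eqref{signs}, we obtain at $z$
$$
-3\sigma<\partial_t(U-V)+\cP^+(D^2(U-V))\le\partial_t\phi+\cP^+(D^2\phi).
$$
This contradicts \eqref{phi}.
\end{proof}

The next lemma converts errors that are small in the mean into the
pointwise conditions of Theorem \ref{key}.

\begin{lemma}\label{reduce}
Let $f\in C(\bar\Omega_T)$, $p_n\in[d+1,\infty)$, and $\theta_n\in(0,1]$
with $\theta_n\to0$. Let $0\le f_n\in L_{p_n}(\Omega_T)$ and $f_n\to0$ in
$L_{d+1}(\Omega_T)$. Let $H_n(\xi,M,z)$ and $F_n(M,z)$ be measurable and
$\delta$-elliptic, with $F_n(0,z)=0$ and
$$
|H_n(\xi,M,z)-F_n(M,z)-f(z)|\le\theta_n(|\xi|+|M|)+f_n(z).
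$$
Suppose that there are $\bar F_n$ of type $k$ such that
$F_n(M,\cdot)-\bar F_n(M,\cdot)\to0$ in $L_1(\Omega_T)$ for each $M$.

Then there are continuous $\tilde F_n$ of type $k$, numbers $L_n\to\infty$,
and functions $w_n\to0$ in $C(\bar\Omega_T)$ with the following property.
If $v$ is an $L_{p_n}$-viscosity subsolution of
$\partial_tv+H_n(Dv,D^2v,z)=0$ in $\Omega_T$, then $v-w_n$ belongs to
$\subS(\theta_n,\sup|f|)$ and is a subsolution of level $L_n$ for
$\tilde F_n+f$. The symmetric statement holds for $v+w_n$ if $v$ is a
supersolution.
\end{lemma}

\begin{proof}
Take a dense sequence $M_i$ in $\bS$. Let $\tilde F_n$ be a mollification
of $\bar F_n$ in $y$ such that
$\|\tilde F_n(M_i,\cdot)-\bar F_n(M_i,\cdot)\|_{L_1(\Omega_T)}\le1/n$ for
$i\le n$. All these operators are uniformly Lipschitz in $M$ and vanish at
$M=0$. Hence, for fixed $L$, the functions
$$
e_{n,L}(z)=\sup_{|M|\le L}|F_n(M,z)-\tilde F_n(M,z)|
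$$
are bounded by $NL$, and a finite net of the ball $|M|\le L$ shows that
they tend to zero in $L_1$. So they tend to zero in $L_{d+1}$. Choose
$L_n\to\infty$ so slowly that $\theta_nL_n^2\le1$ and $e_n:=e_{n,L_n}\to0$
in $L_{d+1}$. By (A) there are $w_n\in W^{1,2}_{p_n,\loc}(\Omega_T)$,
tending to zero in $C(\bar\Omega_T)$, such that
$$
\partial_tw_n+\cP^+(D^2w_n)+|Dw_n|=-f_n-e_n.
$$
For $\phi\in C^2$ and $\Phi=\phi+w_n$ we have a.e.
\begin{align*}
\partial_t\Phi+H_n(D\Phi,D^2\Phi,z)
&\le\partial_t\Phi+\cP^+(D^2w_n)+H_n(D\Phi,D^2\phi,z)\\
&\le\partial_t\phi+H_n(D\Phi,D^2\phi,z)-|Dw_n|-f_n-e_n.
\end{align*}
By ellipticity, the last expression is at most
$$
\partial_t\phi+\cP^+(D^2\phi)+\theta_n|D\phi|+f.
$$
On the open set where $|D\phi|+|D^2\phi|<L_n$ it is also at most
$$
\partial_t\phi+\tilde F_n(D^2\phi,z)+f+\theta_nL_n.
$$
Both bounds are continuous in $z$. If $v-w_n-\phi$ has a local maximum,
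then \eqref{visc} with the test function $\Phi$ gives the two required
inequalities. For supersolutions use $\Phi=\phi-w_n$.
\end{proof}

\section{Estimating the deviation from affine functions}\label{s5}

With $\gamma$ and $\gamma'$ from (B) and (C), set
$$
\kappa_0=1+\min(\gamma,\gamma'),\qquad
\cE(u,r)=\inf_\ell\sup_{C_r}|u-\ell|,
$$
where $\ell$ runs over the affine functions of $x$. For planar functions,
$C_r$ and $\ell$ are taken in the corresponding dimension. The goal of this
section is the following result.

\begin{theorem}\label{step}
For $\kappa\in(1,\kappa_0)$ there are $\rho\in(0,1/4]$ and
$\theta\in(0,1]$, depending only on $d,\delta,\kappa$, with the following
property. Let $p\in[d+1,\infty)$, $0\le h\in L_p(C_1)$, and
$\bar F\in\bF$. Let $H(\xi,M,z)$ and $F(M,z)$ be measurable and
$\delta$-elliptic, with $F(0,z)=0$, and suppose that for all $\xi,M$
$$
|H(\xi,M,z)-F(M,z)|\le\theta(|\xi|+|M|)+h(z)\quad\text{in }C_1,
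$$
$$
\frac1{|C_1|}\int_{C_1}h^{d+1}\,dz\le\theta^{d+1},\qquad
\frac1{|C_1|}\int_{C_1}|F(M,z)-\bar F(M,z)|\,dz\le\theta|M|.
$$
If $v\in C(\bar C_1)$ is an $L_p$-viscosity solution of
$\partial_tv+H(Dv,D^2v,z)=0$ in $C_1$ and $|v|\le1$, then
$\cE(v,\rho)<\rho^\kappa$.
\end{theorem}

We first study the functions that arise as limits when $\theta\to0$. Fix
$k$ and the splitting $z=(y,\eta)$ of Section \ref{s4}.

\begin{lemma}\label{limit}
Let $u\in C(\bar C_1)$, $|u|\le1$, and $u\in S$ in $C_1$. Suppose that
$u(\cdot+he)-u\in S$ in $C_1\cap(C_1-he)$ for every $h>0$ and every
coordinate vector $e$ of the $\eta$-space. Then for $\kappa\in(1,\kappa_0)$
and $r\in(0,1]$
$$
\cE(u,r)\le N(d,\delta,\kappa)r^\kappa.
$$
\end{lemma}

\begin{proof}
\emph{Step 1. The variables $\eta$.} We iterate \eqref{KS} as in
\cite[Section 5.3]{CC95}. Write $\Delta_hu=u(\cdot+he)-u$ and fix an
irrational $\mu\in(0,\gamma/2)$. Suppose that $|\Delta_hu|\le Nh^s$ in $C_R$
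for $0<h\le h_0$, where $s\in[0,1]$ and $C_R+he\subset C_1$ for these $h$.
Then \eqref{KS} gives
\begin{equation}\label{diff}
[\Delta_hu]_{C^\gamma(C_{R/2})}\le Nh^s.
\end{equation}
After decreasing $h_0$, we get $|\Delta_h^2u|\le Nh^{s+\mu}$ in $C_{R/4}$.
Now use the identity
$$
\Delta_hu=2^{-i}\Delta_{2^ih}u-\sum_{j=0}^{i-1}2^{-j-1}\Delta^2_{2^jh}u,
$$
with $i$ such that $2^ih\in(h_0/2,h_0]$. If $s+\mu\ne1$, it yields
$|\Delta_hu|\le Nh^{\min(1,s+\mu)}$ in $C_{R/4}$. Starting from $s=0$, we
reach $s=1$ in finitely many steps. Then \eqref{diff} shows that $D_\eta u$
exists and
$$
\sup_{C_{R_1}}|D_\eta u|+[D_\eta u]_{C^\gamma(C_{R_1})}\le N
$$
for some $R_1=R_1(d,\delta)>0$.

Subtract $x''\cdot D_{x''}u(0)$ from $u$. This affects neither $\cE$ nor the
inclusion $u\in S$, and now $|u|\le N$. Let $g$ be the planar function
obtained from $u$ by setting $\eta=0$. For $r\le R_1/2$ we have
\begin{equation}\label{near}
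|u(y,\eta)-g(y)|\le\varepsilon:=Nr^{1+\gamma}\quad\text{in }\bar C_{2r}.
\end{equation}
For $k=2$ the time variable contributes at most $Nr^2$ here. It remains to
estimate $\cE(g,r)$.

\emph{Step 2. The variables $y$.} Fix $r\le R_1/2$. If $k=1$, put
$$
A=\{|x''|\le r\},\qquad\chi(\eta)=3|x''|^2/r^2.
$$
If $k=2$, put
$$
A=[0,r^2]\times\{|x''|\le r\},\qquad
\chi(\eta)=3|x''|^2/r^2+3(2t/r^2-1)^2.
$$
In both cases $\min_A\chi=0$ and $\chi\ge3$ on $\partial A$. On the closed
planar cylinder of radius $r$ define
$$
g_1(y)=\max_{\eta\in A}[u(y,\eta)-\varepsilon\chi(\eta)],\qquad
g_2(y)=\min_{\eta\in A}[u(y,\eta)+\varepsilon\chi(\eta)].
$$
By \eqref{near}, $|g_i-g|\le\varepsilon$, and the extrema are attained in the
interior of $A$. If $\phi(y)$ touches $g_1$ from above, then
$\phi(y)+\varepsilon\chi(\eta)$ touches $u$ from above. Hence
$g_1\in\subS(0,N\varepsilon r^{-2})$, and likewise
$g_2\in\supS(0,N\varepsilon r^{-2})$. With a larger $N$ it follows that
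$$
g_1+N\varepsilon r^{-2}|x'|^2\in\subS(0,0),\qquad
g_2-N\varepsilon r^{-2}|x'|^2\in\supS(0,0).
$$
Lemma \ref{approx} provides a planar $W$ that satisfies \eqref{lin} with
$b=c=0$ and $|W-g|\le N\varepsilon$ in the planar cylinder of radius $r/2$.
Apply the rescaled estimate \eqref{NK} to $W-\ell$ for affine $\ell$. For
$\tau\le1/4$ we get $\cE(W,\tau r)\le N\tau^{1+\gamma'}\cE(W,r/2)$, and so
$$
\cE(g,\tau r)\le N\tau^{1+\gamma'}\cE(g,r)+Nr^{1+\gamma},
$$
where $N=N(d,\delta)$. Since $\kappa<1+\gamma'$, we can fix $\tau$ with
$N\tau^{1+\gamma'}\le\tau^\kappa/2$. Since also $\kappa<1+\gamma$,
$$
(\tau r)^{-\kappa}\cE(g,\tau r)\le\tfrac12r^{-\kappa}\cE(g,r)+N\tau^{-\kappa}.
$$
By iteration, $\cE(g,r)\le Nr^\kappa$ for $r\le R_1/2$. Together with
\eqref{near} this proves the lemma, the case $r>R_1/2$ being trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{step}]
Let $\kappa'=(\kappa+\kappa_0)/2$. By scaling, a function satisfying the
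hypotheses of Lemma \ref{limit} in $C_{1/2}$, for either $k$, has
$\cE(u,r)\le N_0r^{\kappa'}$ for $r\le1/2$. Fix $\rho\in(0,1/4]$ with
$N_0\rho^{\kappa'}<\rho^\kappa$.

Suppose that no $\theta$ works. Then there are data
$p_n,h_n,\bar F_n,F_n,H_n$ corresponding to $\theta=1/n$, and solutions $v_n$
with $|v_n|\le1$ and $\cE(v_n,\rho)\ge\rho^\kappa$. The hypotheses are
invariant under orthogonal changes of $x$. So, passing to a subsequence, we
may assume that all $\bar F_n$ are of the same type $k$.

Apply Lemma \ref{reduce} in $C_1$ with $f=0$ and $f_n=h_n$. Then
$$
v_n-w_n\in\subS(1/n,0),\qquad v_n+w_n\in\supS(1/n,0).
$$
By Lemma \ref{approx} there are $W_n$ satisfying \eqref{lin} in $C_{3/4}$ with
$b=1$ and $c=0$, such that $v_n-W_n\to0$ uniformly. By (B), a subsequence of
$v_n$ converges uniformly in $\bar C_{1/2}$ to a function $u$. The stability
of viscosity inequalities gives $u\in S$.

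The operators $\tilde F_n$ from Lemma \ref{reduce} are independent of $\eta$.
Therefore the translates of $v_n-w_n$ and $v_n+w_n$ in the variables $\eta$
are again subsolutions and supersolutions of level $L_n$ for $\tilde F_n$.
By Theorem \ref{key}, both $u(\cdot+he)-u$ and $u-u(\cdot+he)$ belong to
$\subS(0,0)$ in $C_{1/2}\cap(C_{1/2}-he)$. Thus Lemma \ref{limit} applies, and
$$
\rho^\kappa\le\lim_n\cE(v_n,\rho)=\cE(u,\rho)\le N_0\rho^{\kappa'}<\rho^\kappa,
$$
which is impossible.
\end{proof}

\begin{remark}\label{rtime}
If only model operators $\bar F(M,t)$ are used, one can take
$\kappa_0=1+\gamma$. Indeed, all spatial translations are then admissible in
the last proof, and Lemma \ref{limit} can be run with $y=t$ and $\eta=x$. In
its Step 2 the inequalities become $g_1'\ge-N\varepsilon r^{-2}$ and
$g_2'\le N\varepsilon r^{-2}$ in the viscosity sense. They give
$\osc_{[0,r^2]}g\le N\varepsilon$ directly. In \cite{Kr14} the range is
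$\kappa\le1+\hat\gamma/2$, where $\hat\gamma$ is a Krylov--Safonov exponent
for a smaller ellipticity constant, and hence is also an admissible value of
$\gamma$.
\end{remark}

\section{Proofs of Theorems \ref{main} and \ref{uniq}}\label{s6}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(i)}]
Take $\rho$ and $\theta$ from Theorem \ref{step}. We may assume that
$m:=\sup_{C_R(z_0)}|v|$ is finite and positive. Put
$N_1=2\rho^{-1}(1-\rho^{\kappa-1})^{-1}$ and choose $\nu\in(0,1]$ with
$K_0(1+N_1)\nu\le\theta/2$. Set
$$
r_j=\rho^j\nu(R-r),\qquad A=r_0^{-\kappa}m+2\theta^{-1}\bar H_\kappa.
$$
Take a point of $C_r(z_0)$ and move the origin to it. Then
$\bar C_{r_0}\subset C_R(z_0)$. We construct affine functions $\ell_j(x)$,
with $\ell_0=0$, such that
\begin{equation}\label{ind}
|v-\ell_j|\le Ar_j^\kappa\quad\text{in }C_{r_j}.
\end{equation}

Suppose that $\ell_0,\dots,\ell_j$ have been found. For $i<j$ we have
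$|\ell_{i+1}-\ell_i|\le2Ar_i^\kappa$ in $B_{r_{i+1}}$. Hence
\begin{equation}\label{grad}
|D\ell_{i+1}-D\ell_i|\le2\rho^{-1}Ar_i^{\kappa-1},\qquad
|D\ell_j|\le N_1Ar_0^{\kappa-1}.
\end{equation}
Let $\lambda=Ar_j^{\kappa-2}$ and $\hat z=(r_j^2t,r_jx)$. For $z\in\bar C_1$
define
\begin{gather*}
\tilde v(z)=\frac{(v-\ell_j)(\hat z)}{Ar_j^\kappa},\qquad
\tilde F(M,z)=\lambda^{-1}F(\lambda M,\hat z),\\
\tilde H(\xi,M,z)=\lambda^{-1}
H\big(v(\hat z),D\ell_j+\lambda r_j\xi,\lambda M,\hat z\big).
\end{gather*}
Then $|\tilde v|\le1$, and $\tilde v$ is an $L_p$-viscosity solution of
$\partial_t\tilde v+\tilde H(D\tilde v,D^2\tilde v,z)=0$ in $C_1$. The class
$\bF$ and the inequality in Assumption \ref{a2} are invariant under this
scaling. By Assumption \ref{a1},
$$
|\tilde H-\tilde F|\le\theta|M|+K_0r_j|\xi|+h,\qquad
h(z):=\lambda^{-1}\big(K_0m+K_0|D\ell_j|+\bar H(\hat z)\big).
$$
Here $K_0r_j\le\theta$ and $h\in L_p(C_1)$. By \eqref{grad} and the
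inequalities $r_j\le r_0\le\nu$,
$$
\Big(\frac1{|C_1|}\int_{C_1}h^{d+1}\,dz\Big)^{1/(d+1)}
\le K_0(1+N_1)r_0+\bar H_\kappa/A\le\theta.
$$
Theorem \ref{step} gives $\cE(\tilde v,\rho)<\rho^\kappa$, which provides
$\ell_{j+1}$.

By \eqref{ind} and \eqref{grad}, the functions $\ell_j$ converge
geometrically. Thus for every $z\in C_r(z_0)$ there is an affine function
$\ell_z$ of $x$ such that
$$
|D\ell_z|\le N_1Ar_0^{\kappa-1},\qquad
|v-\ell_z|\le NAs^\kappa\quad\text{in }\bar C_s(z),\quad0<s\le r_0.
$$
In particular, $\ell_z$ equals $v$ at $z$, and $Dv(z)=D\ell_z$ exists.

Let $z=(t,x)$ and $\bar z=(\bar t,\bar x)$ be distinct points of $C_r(z_0)$
with $t\le\bar t$, and put $s=\max(|x-\bar x|,|t-\bar t|^{1/2})$. If
$2s\le r_0$, then $C_s(\bar z)\subset C_{2s}(z)$, so that
$|\ell_z-\ell_{\bar z}|\le NAs^\kappa$ in $C_s(\bar z)$. It follows that
$$
|Dv(z)-Dv(\bar z)|\le NAs^{\kappa-1},
$$
and also that $|v(z)-v(\bar z)|\le NAs^\kappa$ if $x=\bar x$. If $2s>r_0$, the
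same inequalities follow from $|Dv|\le N_1Ar_0^{\kappa-1}$ and
$|v|\le Ar_0^\kappa$. This proves \eqref{est}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(ii)}]
We follow the approximation scheme of \cite{Kr14}. It rests on Krylov's
theorem on cut-off equations \cite{Kr13}, which we use in the form given in
\cite[Theorem 4.1]{Kr18}. Let $H$ be measurable, $\delta$-elliptic, and
continuous in $(s,\xi,M)$, with $|H(s,\xi,0,z)|\le N(1+|s|+|\xi|)$. The
theorem states that there are $\hat\delta=\hat\delta(d,\delta)\in(0,\delta)$
and a $\hat\delta$-elliptic function $P(M)$ with $P(0)=0$ such that, for any
$K>0$ and any smooth data on $\partial'\Omega_T$, the equation
$$
\partial_tv+\max\big(H(v,Dv,D^2v,z),P(D^2v)-K\big)=0
$$
has a solution belonging to $W^{1,2}_p(\Omega_T)$ for all $p<\infty$. In this
proof $\cP^+$, (A), and (B) are used with $\hat\delta$ in place of $\delta$.

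Let $H_n=H$ where $\bar H(z)\le n$, and $H_n=\tr M$ elsewhere. Put
$\hat H_n=\max(H_n,P-n)$, and take smooth $g_n$ converging to $g$ uniformly.
Let $v_n$ solve \eqref{eq} with $\hat H_n$ in place of $H$ and with boundary
data $g_n$. Since $|\hat H_n(s,\xi,0,z)|\le K_0(|s|+|\xi|)+\bar H(z)$, we have
$$
|\partial_tv_n+a^n_{ij}D_{ij}v_n|\le K_0(|v_n|+|Dv_n|)+\bar H
$$
for some $\bS_{\hat\delta}$-valued $a^n$. The parabolic Alexandrov estimate,
after the usual multiplication by an exponential in $t$, shows that the $v_n$
are uniformly bounded. By (B) they are equicontinuous on compact subsets of
$[0,T)\times\Omega$. For each $j$ the maximum principle gives
$$
|v_n-g_j|\le\sup|g_n-g_j|+w_j,
$$
where $w_j$ is the solution from (A) with $b=K_0$ and $f=\bar H+N_j$, and
$N_j$ is a constant independent of $n$. Since $w_j$ is continuous and vanishes
on $\partial'\Omega_T$, the $v_n$ are equicontinuous in $\bar\Omega_T$. A
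subsequence converges uniformly to a function $v$, and $v=g$ on
$\partial'\Omega_T$.

Let $C=C_r(z_0)$, $z_0=(t_0,x_0)$, and $\bar C\subset[0,T)\times\Omega$. Let
$\phi\in W^{1,2}_{d+1}(C)$ be such that $v-\phi$ attains its maximum over
$\bar C$ at $z_0$. Suppose that for some $\varepsilon>0$
\begin{equation}\label{false}
\partial_t\phi+H(v,D\phi,D^2\phi,z)\le-2\varepsilon\quad\text{a.e. in }C.
\end{equation}
By dominated convergence,
$$
e_n:=|\hat H_n(v_n,D\phi,D^2\phi,z)-H(v,D\phi,D^2\phi,z)|\to0
\quad\text{in }L_{d+1}(C).
$$
By uniform continuity in $\xi$, there is $b$, independent of $n$, such that
$$
|\hat H_n(v_n,\xi,M,z)-\hat H_n(v_n,\xi',M,z)|\le\varepsilon+b|\xi-\xi'|.
$$
Consequently,
$$
\partial_t(v_n-\phi)+\cP^+(D^2(v_n-\phi))+b|D(v_n-\phi)|\ge\varepsilon-e_n.
$$
For a small $\sigma>0$ independent of $n$, the function
$v_n-\phi-\sigma(t-t_0+|x-x_0|^2)$ therefore satisfies \eqref{ext} with
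$f=e_n$. Applying (A) and letting $n\to\infty$, we obtain
$$
(v-\phi)(z_0)\le\max_{\partial'C}(v-\phi)-\sigma r^2,
$$
a contradiction. So \eqref{false} is impossible, and $v$ is an
$L_{d+1}$-viscosity subsolution. The proof that it is a supersolution is
symmetric. An $L_{d+1}$-viscosity solution is an $L_p$-viscosity solution for
every $p\ge d+1$, and \eqref{est} follows from (i) with $p=d+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniq}]
We may assume that $\bar F$ is of type $1$ or $2$. Given $\varepsilon>0$, take
$f_\varepsilon\in C(\bar\Omega_T)$ with
$\|f-f_\varepsilon\|_{L_{d+1}(\Omega_T)}\le\varepsilon$. Let $w$ be the
solution from (A) with $b=0$ and with $|f-f_\varepsilon|$ in place of $f$. Then
$0\le w\le N\varepsilon$. By ellipticity, $u-w$ and $v+w$ are an
$L_p$-viscosity subsolution and supersolution of the equation with
$f_\varepsilon$ in place of $f$.

Apply Lemma \ref{reduce} with $F_n=\bar F_n=\bar F$,
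$H_n=\bar F+f_\varepsilon$, and $f_n=0$, and then apply Theorem \ref{key}. We
get $u-v-2w\in\subS(0,0)$ in $\Omega_T$. This function is nonpositive on
$\partial'\Omega_T$, and hence in $\Omega_T$ by the maximum principle. Thus
$u-v\le2N\varepsilon$, and it remains to let $\varepsilon\downarrow0$.
\end{proof}

\end{document}
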